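\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ch}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cyl}{Cyl}

\title{The space of closed subgroups of $\R^a\times H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A second countable locally compact abelian group has the form $\R^a\times H$, where $H$ has a compact open subgroup. For $a=1$ we describe its space of closed subgroups up to homeomorphism, extending Haettel's theorem on $\R\times\Z$, and we show that the space for $\R\times\Z$ is aspherical, with the fundamental group of the harmonic archipelago. For $a\geq2$ we prove that every path component is simply connected.
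\end{abstract}

We write $\Ch(G)$ for the compact space of closed subgroups of a locally compact group $G$, with the topology of Chabauty \cite{Ch}. In this article all such groups are abelian and second countable. Thus $G=\R^a\times H$, where $H$ has a compact open subgroup $K$, which we fix. We study how the topology of $\Ch(G)$ depends on $a$ and $H$.

\medskip

Pourezza and Hubbard \cite{PH} identified $\Ch(\R^2)$ with the $4$-sphere, and Kloeckner \cite{Kl} proved that $\Ch(\R^a)$ is simply connected. Haettel \cite{Ha} described $\Ch(\R\times\Z)$ as a sequence of cones glued to the Hawaiian earring. He showed that its fundamental group is uncountable, and even contains that of the earring. The dual group $\mathbb C^*$ is also treated in \cite{BC}. For general $G$, Cornulier \cite{Co} computed the dimension of $\Ch(G)$. He proved that this space is connected if $a\geq1$, though not always path-connected, and that its components are homeomorphic to compact abelian groups if $a=0$. We therefore assume $a\geq1$.

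\medskip

The first part fixes notation and constructs some paths of subgroups. The second part deals with $a=1$, and the third with $a\geq2$.

\medskip

For $L\in\Ch(G)$, let $\Lambda(L)$ be the projection of $L\cap(\R^a\times K)$ to $\R^a$. When $a=1$, write $\Lambda(L)=\frac1{\alpha(L)}\Z$, where $\frac10\Z=0$ and $\frac1\infty\Z=\R$, and let $X_\alpha$ be the level sets of $\alpha:\Ch(G)\to[0,\infty]$. Call $H$ \emph{periodic} if it is totally disconnected and is a union of compact subgroups.

\begin{mainthm}\label{A}
There are continuous maps $g_0:X_1\to X_0$ and $g_\infty:X_1\to X_\infty$ such that $\Ch(\R\times H)$ is homeomorphic to
\[X_0\cup_{g_0}\big([0,\infty]\times X_1\big)\cup_{g_\infty}X_\infty .\]
If $H$ is discrete, this space is obtained from the space of homomorphisms $B\to\R$, with $B$ ranging over the subgroups of $H$, by gluing a compact family of cones, one over each dual group $\widehat B$. If $H$ is periodic, then $X_0$, $X_1$ and $X_\infty$ are totally disconnected, $g_0(L)=L\cap H$, and $g_\infty(L)=\R\times\ov{\pr_H L}$.
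\end{mainthm}

For $H=\Z$ this is the gluing of \cite{Ha}, and for $H=\Z^b$ the cones are over tori of dimensions $0,\dots,b$. The periodic case covers the one-dimensional examples, such as $\R\times\Q_p$, whose study is proposed in \cite{Co}.

Let $A=\bigcup_{k\geq1}A_k$ be the Hawaiian earring, and let $x_k$ be the loop that runs once around the circle $A_k$. The quotient $\mathcal A=\pi_1(A)/\langle\!\langle x_1,x_2,\dots\rangle\!\rangle$ is the fundamental group of the harmonic archipelago. It is uncountable and locally free, and it contains $\Q$ \cite{CHM}. Its abelianization is isomorphic to $\prod_{\mathbb N}\Z/\bigoplus_{\mathbb N}\Z$ (see \cite{KR,CHM}).

\begin{mainthm}\label{B}
The space $\Ch(\R\times\Z)$ is aspherical, and its fundamental group is isomorphic to $\mathcal A$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $G=\R^a\times H$.
\begin{enumerate}
\item If $a\geq2$, every path component of $\Ch(G)$ is simply connected.
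\item If $a=1$ and $H$ is periodic, $\Ch(G)$ is weakly equivalent to a graph. If $H$ is finite, its fundamental group is free of rank $\sum_{B\subsetneq H}([H:B]-2)$, the sum being over proper subgroups.
\item If $a=1$ and $H$ is not periodic, the fundamental group of $\Ch(G)$ at any base point has $\mathcal A$ as a retract. So it is uncountable and not free.
\end{enumerate}
Consequently, for $a\geq1$, the space $\Ch(G)$ contains a non-contractible loop if and only if $a=1$ and $H$ has at least three elements.
\end{mainthm}

Put $\T=\R/\Z$. For $a\geq1$ and $F$ finite, $\Ch(\R^a\times\Z^b\times\T^c\times F)$ is path-connected \cite{Co}. It is thus simply connected whenever $a\geq2$. The case $H=0$ is Kloeckner's theorem, which we use in the proof. In case (3) we determine the whole fundamental group only for $H=\Z$ and, by duality, $H=\T$.

\section{Preliminaries}

\subsection{Definitions}

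The space $\Ch(G)$ is metrizable. A sequence $L_n$ converges to $L$ if and only if every element of $L$ is a limit of elements of the $L_n$, and every cluster point of such elements lies in $L$. It follows that $(L,L')\mapsto L\times L'$ is continuous, and that continuous families of automorphisms act continuously. For closed subgroups $G''\subset G'$ of $G$, we regard $\Ch(G'/G'')$ as a subspace of $\Ch(G)$.

Let $H_0\subset K$ be the identity component of $H$, and let $H_e$ be the subgroup of elements of finite order modulo $K$. Then $H_e$ is the union of the compact subgroups of $H$, the quotient $H/H_e$ is countable and torsion-free, and $H_0^\perp=(\widehat H)_e$. We use the following results from \cite{Co}.

\begin{pro}\label{known}
\begin{enumerate}
\item The map $L\mapsto L^\perp$ is a homeomorphism $\Ch(G)\to\Ch(\widehat G)$.
\item Intersecting with an open subgroup and projecting modulo a compact subgroup are continuous maps.
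\item If $H=H_e$, then $\Ch(H)$ is totally disconnected.\hfill$\square$
\end{enumerate}
\end{pro}

Write $E=\R^a$, identified with its dual, and let $\ov L$ be the image of $L$ in $E\times H/K$. Then $\Lambda(L)=\ov L\cap E$ depends continuously on $L$. Using the compact open subgroup $K^\perp$ of $\widehat H$, we have $\Lambda(L^\perp)=\Lambda(L)^\perp$. The open sets
\[\U=\{L:\Lambda(L)\text{ is discrete}\},\qquad \U^*=\{L:\Lambda(L)\text{ is cocompact}\}\]
are exchanged by duality. We will use the \emph{dilations} and \emph{shears}
\[\phi_t(x,h)=(tx,h),\qquad u_\xi(x,h)=(x+\xi(h),h),\]
where $t>0$ and $\xi$ belongs to the Fr\'echet space $\Hom(H,E)=\Hom(H/H_e,E)$. Shears do not change $\Lambda(L)$.

\subsection{Examples of paths}

\begin{lem}\label{cube}
Suppose that $\Lambda(L)=\Z^a$. For $t\in[0,\infty]^a$, let $L_t$ be the closure of the set of $(y,h)$ for which there is $(x,h)\in L$ with
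\[y_i=t_ix_i\ \text{ if }0<t_i<\infty,\qquad y_i=x_i=0\ \text{ if }t_i=\infty,\]
with no condition when $t_i=0$. Then $t\mapsto L_t$ is continuous.
\end{lem}

\begin{proof}
It suffices to consider sequences $t^n\to t$ in which $t^n\in(0,\infty)^a$. Suppose that $(x^n,h^n)\in L$ and $(t^nx^n,h^n)\to(y,h)$. Eventually $h^n\in h+K$, so the $x^n$ lie in one coset of $\Z^a$. Hence $x_i^n$ is eventually constant if $t_i>0$, and eventually zero if $t_i=\infty$. So $(y,h^n)\in L_t$ for large $n$, and $(y,h)\in L_t$.

Conversely, let $y,x,h$ be as in the definition, and choose $(e_i,k_i)\in L$ with $k_i\in K$. As $K$ is compact, the integers $m$ for which $mk_i$ lies in a given neighbourhood of $0$ have bounded gaps. Add such multiples of $(e_i,k_i)$ to $(x,h)$, for the indices with $t_i=0$. This gives elements of $L_{t^n}$ whose first components tend to $y$ and whose second components are as close to $h$ as we wish.
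\end{proof}

When $\Lambda(L)$ is a lattice, $t\mapsto\phi_tL$ therefore extends to a path on $[0,\infty]$, from $E\times\ov{\pr_HL}$ to $0\times(L\cap H)$. We call it the \emph{edge} of $L$.

\begin{lem}\label{chain}
Let $N\subset M$ be subgroups of a discrete group $D$ such that $M/N$ embeds in some $\T^k$. Then $0\times M$ and $0\times N$ are joined by a path in $\Ch(\R\times D)$.
\end{lem}

\begin{proof}
By induction we may assume that $N$ is the kernel of some $\chi:M\to\T$. The edge of $\{(x,d):d\in M,\ x\in\chi(d)\}$ joins $0\times N$ to $\R\times M$. The edge of $\Z\times M$ joins $\R\times M$ to $0\times M$.
\end{proof}

Call $L$ \emph{generic} if $\Lambda(L)$ is a lattice, $L\cap H\subset H_e$ and $L^\perp\cap\widehat H\subset(\widehat H)_e$.

\begin{lem}\label{generic}
Every neighbourhood of $L\in\Ch(G)$ contains a path from $L$ to $\U\cap\U^*$. Every $L\in\U\cap\U^*$ is joined within $\U\cap\U^*$ to a generic subgroup.
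\end{lem}

\begin{proof}
Let $V\simeq\R^p$ be the identity component of $\Lambda(L)$. The surjection $L\cap(V\times K)\to V$ has compact kernel. It has a continuous homomorphic section $\sigma$, because dually an open divisible subgroup is a direct factor. Then $L=\sigma(V)\oplus L'$, where $L'=L\cap(V^\perp\times H)$. The groups $\sigma(t\Z^p)\oplus L'$ lie in $\U$ and tend to $L$ as $t\to0$. Follow this path for a short time, then do the dual construction for a short time. Since $\U$ is open, this proves the first assertion.

Now let $L\in\U\cap\U^*$, so that $\ov L$ is countable. For each $(x,d)\in\ov L$ with $d$ of infinite order, the condition $x+\xi(d)\neq0$ on $\xi$ is open and dense. By Baire's theorem, some $\xi$ satisfies $u_\xi L\cap H\subset H_e$. Follow $u_{r\xi}L$ for $r\in[0,1]$, then do the same for the annihilator. The second step preserves the intersection with $H$, since the adjoint of a shear of $\widehat G$ has the form $(x,h)\mapsto(x,h+\eta(x))$.
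\end{proof}

\subsection{Gluing}

For maps $f:Y\to Z$ and $f':Y\to Z'$, let $\Cyl(f,f')$ be their double mapping cylinder. If $\theta$ is a homotopy equivalence, then $\Cyl(\theta f,f')\simeq\Cyl(f,f')$ \cite[7.5.7]{Br}. A map between two such diagrams that is a weak equivalence on each of the three spaces induces a weak equivalence of the cylinders \cite[\S4.K]{Hat}.

\section{The group $\R\times H$}

\subsection{Description of the closed subgroups}\label{descr}

Suppose first that $H$ is discrete, and take $K=0$. If $B=\pr_HL$, then $L$ is the graph of a homomorphism $B\to\R/\Lambda(L)$. Thus $X_0$ consists of the homomorphisms $B\to\R$, the space $X_1$ consists of the pairs $(B,\chi)$ with $\chi\in\widehat B$, and $X_\infty$ consists of the groups $\R\times B$.

Suppose next that $H$ is periodic. As $H/K$ is a torsion group, $X_0=\Ch(H)$. Dually, $X_\infty=\{\R\times M:M\in\Ch(H)\}$. Both spaces are totally disconnected. For compact open subgroups $K'\subset K\subset K''$, send $L\in X_1$ to the image of $L\cap(\R\times K'')$ in $\R\times K''/K'$. With $m=[K'':K']$, this image lies between $m\Z\times0$ and $\frac1m\Z\times K''/K'$. We obtain continuous maps with finitely many values, and they separate points. So $X_1$ is totally disconnected too.

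\subsection{Description by gluing}

In general $\phi_tL$ does not converge uniformly on $X_1$ as $t\to\infty$. In \cite{Ha} the gluing map comes from a Denjoy blow-up of the circle. We will instead correct the dilation by shears, which stop each element of $L$ once it lies in a given compact set.

\begin{lem}\label{freeze}
Let $\Omega=[-n,n]\times S$, with $S\subset H/K$ finite. There are $\varepsilon>0$, a finite-dimensional subspace $\Xi\subset\Hom(H,\R)$ and a continuous map $\xi:\Ch(G)\to\Xi$ such that:
\begin{enumerate}
\item if $\alpha(L)\leq\varepsilon$, then $\xi(L)(d)=x$ for all $(x,d)\in\ov L\cap\Omega$;
\item $\xi(\gamma L)$ is differentiable with respect to $\gamma$ in the Lie group $\Gamma=\{u_\eta\phi_t:\eta\in\Xi,\ t>0\}$, with derivative continuous in $(\gamma,L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L^0\in X_0$. Then $\ov{L^0}$ is the graph of a homomorphism $f:B^0\to\R$. Let $B$ be the group generated by the finite set $S\cap B^0=\{b_1,\dots,b_k\}$.

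For $L$ near $L^0$, the group $\ov L$ contains points $(y_i(L),b_i)$ with $y_i(L)$ near $f(b_i)$. The nonzero elements of $\Lambda(L)$ are very long, so the $y_i(L)$ are unique, depend continuously on $L$, and satisfy a finite set of defining relations of $B$. They define a homomorphism $f_L:B\to\R$ whose graph lies in $\ov L$. If $L$ is close enough to $L^0$, each $(x,d)\in\ov L\cap\Omega$ has $d\in B$. Then $x-f_L(d)$ is a bounded element of $\Lambda(L)$, hence zero.

Since $\R$ is divisible, there is a linear extension map $\Hom(B,\R)\to\Hom(H/K,\R)$. Applied to $f_L$, it gives a solution of (1) near $L^0$, with values in a finite-dimensional space. This solution is smooth along dilations and shears, since locally $y_i(u_\eta\phi_tL)=ty_i(L)+\eta(b_i)$.

Cover $X_0$ by finitely many of these neighbourhoods, and let $\Xi$ be spanned by the values of the local solutions. Choose nonnegative continuous functions, compactly supported in these neighbourhoods, with sum $1$ near $X_0$. Convolve them along $\Gamma$ with a smooth probability density supported close to the identity. They keep these properties and become differentiable as in (2). Use them to average the local solutions. Condition (1) is preserved by convex combinations, and the sum of the functions is $1$ on $\{\alpha\leq\varepsilon\}$ for small $\varepsilon$.
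\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Given $\xi$ as in the lemma and $L\in\Ch(G)$, solve in $\Xi$ the equation
\[\eta'(\tau)=\eta(\tau)-\xi(u_{\eta(\tau)}\phi_{e^\tau}L),\qquad\eta(0)=0,\]
and put $\Phi_\tau L=u_{\eta(\tau)}\phi_{e^\tau}L$. By (2) and the boundedness of $\xi$, the solution is unique, exists for all time, and depends continuously on $L$. So $\Phi$ is a continuous flow, and $\alpha(\Phi_\tau L)=e^{-\tau}\alpha(L)$. An element $(x,d)\in\ov L$ is carried along the flow according to
\[x'=x-\xi(\Phi_\tau L)(d).\]
Once $\alpha\leq\varepsilon$, its velocity therefore vanishes whenever it is in $\Omega$.

Exhaust $H/K$ by increasing finite sets $S_n$. The lemma, applied to $\Omega_n=[-n,n]\times S_n$, gives numbers $\varepsilon_n$ and flows $\Phi^n$. Choose $0<\tau_1<\tau_2<\cdots$ tending to $\infty$ with $e^{-\tau_n}\leq\varepsilon_n$. Define homeomorphisms $\Psi_\tau:X_1\to X_{e^{-\tau}}$ by following $\phi_{e^\tau}$ until time $\tau_1$, and then $\Phi^n$ from time $\tau_n$ to time $\tau_{n+1}$.

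After time $\tau_n$, no element moves inside the interior of $\Omega_n$, and none enters or leaves it. So the intersection of $\Psi_\tau L$ with the preimage of this interior in $G$ is constant for $\tau\geq\tau_n$. These open sets exhaust $G$. Hence $\Psi_\tau$ converges uniformly to a continuous map $g_0:X_1\to X_0$.

The map $(\alpha,L)\mapsto\Psi_{-\log\alpha}L$ thus induces a continuous bijection from the mapping cylinder of $g_0$ onto $\{\alpha\leq1\}$. It is a homeomorphism by compactness. Duality replaces $\alpha$ by $1/\alpha$, and so gives the same description of $\{\alpha\geq1\}$, with a map $g_\infty$.

If $\Hom(H,\R)=0$, then $\Psi_\tau=\phi_{e^\tau}$ and $g_0(L)=L\cap H$. Dually, if $\Hom(\widehat H,\R)=0$, then $g_\infty(L)=\R\times\ov{\pr_HL}$. The special cases now follow from \S\ref{descr}.
\end{proof}

\subsection{The group $\R\times\Z$}

Here $X_0$ is the earring $A$, and $X_1$ is a sequence of circles converging to a point. Let $A_{>k}$ and $A_{\geq k}$ denote the tails of $A$. Haettel's theorem \cite{Ha} gives $\Ch(\R\times\Z)\cong\Cyl(g,g_\infty)$, where $g$ sends the limit point to the base point of $A$, and sends the $k$-th circle to a loop $x_kv_k$ with $v_k$ a loop in $\bigcup_{b\geq2}A_{kb}\subset A_{>k}$. Let $j:X_1\to A$ be the map that sends the $k$-th circle to $x_k$ instead.

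\begin{pro}\label{RZ}
The space $\Ch(\R\times\Z)$ is homotopy equivalent to $\Cyl(j,g_\infty)$.
\end{pro}

\begin{proof}
Define $\theta:A\to A$ by $x_k\mapsto x_kv_k$. It is continuous because it preserves all tails, and $g=\theta j$. It suffices to show that $\theta$ is a homotopy equivalence.

Let $\theta_k$ and $\theta'_k$ be the maps that send $x_k$ to $x_kv_k$ and to $x_kv_k^{-1}$ respectively, and fix the other circles. For $m>n$, the map $\theta'_m$ is the identity outside $A_{>n}$ and preserves $A_{>n}$. So $\theta'_n\circ\dots\circ\theta'_1$ converges uniformly to a map $\psi$ that preserves all tails. On $A/A_{>n}$, the maps $\theta$ and $\psi$ induce $\theta_1\circ\dots\circ\theta_n$ and $\theta'_n\circ\dots\circ\theta'_1$. These are inverse to each other on the fundamental group.

The homomorphism $\pi_1(A)\to\varprojlim\pi_1(A/A_{>n})$ is injective \cite{MM}. Therefore $\theta\psi(x_k)$ and $\psi\theta(x_k)$ are homotopic to $x_k$ as based loops. The homotopies can be taken in the retract $A_{\geq k}$. Their diameters then tend to $0$, so they assemble into homotopies from $\theta\psi$ and $\psi\theta$ to the identity.
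\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In $\Cyl(j,g_\infty)$, replace $X_1$ and $X_\infty$ by the topological sums of their path components. This does not change the weak homotopy type. Up to an arc attached at one end, the new space is $A$ with a $2$-cell attached along each $A_k$. By van Kampen's theorem its fundamental group is $\mathcal A$.

A compact subset of this space meets only finitely many open cells. The union of $A$ and the first $n$ cells deformation retracts onto $A_{>n}$. One-dimensional separable metric spaces are aspherical \cite{CF}, so all higher homotopy groups vanish.
\end{proof}

\subsection{The fundamental group of $\Ch(\R\times H)$}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $H$ be periodic. In Theorem \ref{A}, give the totally disconnected spaces $X_0$, $X_1$ and $X_\infty$ the discrete topology. We obtain a weak equivalence from a graph whose edges are the edges of the subgroups $L\in X_1$.

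If $H$ is finite, take $K=H$. Each subgroup $B$ gives two vertices, $0\times B$ and $\R\times B$. An element $L\in X_1$ is determined by $B=L\cap H$ and an arbitrary element of $H/B$. The graph is connected by Lemma \ref{chain}. Its fundamental group thus has rank $1+\sum_B([H:B]-2)$, which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
By duality we may assume that there is $z\in H\setminus H_e$. Intersection with $\R\times(K\oplus\Z z)$, followed by projection modulo $K$, is a continuous map $r:\Ch(G)\to\Ch(\R\times\Z)$.

By Lemmas \ref{generic} and \ref{cube}, every path component contains a subgroup $0\times M$ with $M\subset H_e$. The embedding of $\Ch(\R\times\Z)$ given by the subquotient $\R\times(M\oplus\Z z)/M$ lands in this component, and it is a section of $r$. Now apply Theorem \ref{B}.
\end{proof}

If $H$ is periodic with at least three elements, there are compact open subgroups $K'\subset K''$ of index at least $3$. Then $\Ch(\R\times K''/K')$ is a retract of $\Ch(G)$, and its fundamental group has positive rank. If $|H|\leq2$, the rank is zero. The last assertion of Theorem \ref{C} therefore follows from the three others.

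\section{The group $\R^a\times H$ for $a\geq2$}

For $H=0$, Kloeckner \cite{Kl} pushes a loop into $\U^*$ by a local argument and then contracts it by dilations. In general $\Ch(G)$ is not locally connected, and a path may enter and leave both $\U$ and $\U^*$ infinitely often. We first show how to make these two kinds of motion happen one after the other. Put $I=[0,1]$.

\subsection{Subgroups adapted to a splitting}

The following coordinates adapt the local decomposition of \cite{Kl} and the description of fibres by homomorphisms in \cite{Co}. Let $E=V\oplus W$ be an orthogonal splitting and $\rho>0$. Let $\Sp(V,\rho)$ be the closed set of those $L$ for which neither $\pr_W\Lambda(L)$ nor $\pr_V\Lambda(L^\perp)$ contains a nonzero vector of length less than $\rho$.

\begin{lem}\label{local}
Near any $L^0\in\Ch(G)$ there are a constant $\rho>0$ and a subspace $V(L)$, depending continuously on $L$, such that $L\in\Sp(V(L),\rho)$.
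\end{lem}

\begin{proof}
Let $V_0$ be the identity component of $\Lambda(L^0)$. Choose $\rho<1$ such that the other components are at distance more than $3\rho$ from $V_0$. Fix a basis $(b_i)$ of $V_0$ with $\sum|b_i|<\rho/2$. For $L$ near $L^0$, the group $\Lambda(L)$ misses the compact set $\{|x|\leq3\rho,\ d(x,V_0)\geq\rho/2\}$, and it contains vectors $\gamma_i$ very close to the $b_i$. Let $V$ be their span.

Suppose that some $\gamma\in\Lambda(L)$ has $0<d(\gamma,V)<\rho$. A multiple of $\gamma$, translated by an element of $\sum\Z\gamma_i$, then has length at most $3\rho$ and distance at least $\rho$ from $V$. This is impossible, since $V$ is very close to $V_0$. We obtain the condition on $\pr_W\Lambda(L)$. It also follows that $V$ is independent of the choice of the $\gamma_i$, and hence continuous in $L$. Finally, a vector $\nu\in V$ with $|\nu|<1$ and all $\nu\cdot\gamma_i\in\Z$ is zero. This is the second condition.
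\end{proof}

Fix $\Sp=\Sp(V,\rho)$. For $L\in\Sp$, put
\[P(L)=\pr_{W\times H}(L)+K\subset W\times H,\qquad Q(L)=\big(L\cap(V\times K)\big)^\perp\subset V\times\widehat K.\]
The groups $P(L)/K$ and $Q(L)$ are the images of $L$ in $W\times H/K$ and of $L^\perp$ in $V\times\widehat K$. They are \emph{$\rho$-separated}: distinct elements with the same second coordinate are at distance at least $\rho$.

The group $L\cap(V\times K)$ is also the intersection of $L$ with the open set $V\times\{|w|<\rho\}\times K$. So $Q$ is continuous on $\Sp$, and dually so is $P$. Since $\Lambda(L)\cap V$ is cocompact in $V$ and $\pr_W\Lambda(L)$ is discrete, we have:
\begin{equation}\label{dep}
\text{$Q(L)$ decides whether $L\in\U$, and $P(L)$ decides whether $L\in\U^*$.}
\end{equation}

Call $(P,Q,\beta)$ \emph{admissible} if $P\supset K$ and $Q$ are subgroups of $W\times H$ and $V\times\widehat K$, the groups $P/K$ and $Q$ are $\rho$-separated, and $\beta:P\times Q\to\T$ is a bi-additive map with $\beta(k,(\nu,\kappa))=\kappa(k)$ for $k\in K$.

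\begin{lem}\label{triple}
The formula
\[L=\{(v,p)\in V\times P:\ \nu\cdot v+\beta(p,q)=0\text{ in }\T\text{ for all }q=(\nu,\kappa)\in Q\}\]
defines a bijection from admissible triples to $\Sp$, with $P=P(L)$ and $Q=Q(L)$. Moreover, $L_n\to L$ if and only if $P_n\to P$, $Q_n\to Q$, and $\beta_n(p_n,q_n)\to\beta(p,q)$ whenever $p_n\in P_n$ and $q_n\in Q_n$ converge to $p$ and $q$.
\end{lem}

\begin{proof}
Given a triple, $L$ is closed and $L\cap(V\times K)=Q^\perp$. For $p\in P$, the character $-\beta(p,\cdot)$ of the discrete group $Q$ is represented by some $(v,k)\in V\times K$, and then $(v,p+k)\in L$. So $P(L)=P$, $Q(L)=Q$ and $L\in\Sp$.

Conversely, let $L\in\Sp$. The map $\beta$ must be given by
\begin{equation}\label{beta}
\beta(p,(\nu,\kappa))=-\nu\cdot v-\kappa(k)\quad\text{whenever }(v,p+k)\in L,\ k\in K.
\end{equation}
This is well defined because $Q(L)$ annihilates $L\cap(V\times K)$, and it gives an admissible triple. The associated subgroup contains $L$ and has the same $P$ and $Q$, so it equals $L$.

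Suppose that $L_n\to L$ and $p_n\to p$. Approximate $(v,p+k)\in L$ by elements of $L_n$. By $\rho$-separation, these are eventually of the form $(v_n,p_n+k_n)$ with $k_n\to k$ in $K$. So \eqref{beta} passes to the limit. Conversely, if the triples converge, any cluster point of $(L_n)$ has the groups $P$ and $Q$ and satisfies the equations of $L$. It therefore equals $L$.
\end{proof}

\subsection{Separation of the two motions}

\begin{pro}\label{square}
Let $(L_s)_{s\in I}$ be a path in $\Sp$, with triples $(P_s,Q_s,\beta_s)$. There is a continuous map $F:I^2\to\Sp$ with
\[P(F(s,s'))=P_s,\qquad Q(F(s,s'))=Q_{s'},\]
and there is a homotopy from $(L_s)$ to $(F(s,s))$ that leaves each $P_s$ and $Q_s$ unchanged.
\end{pro}

\begin{proof}
By continuity and $\rho$-separation, each element of $P_t$ extends uniquely to a maximal continuous map $s\mapsto(w(s),h)\in P_s$ with $h$ constant. We call it a \emph{branch}. Its domain is an open subinterval of $I$. At an end that does not belong to the domain, $w(s)$ tends to infinity, since a finite cluster value would allow us to continue the branch.

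For $t<t'$, let $P_{t,t'}$ be the group of branches defined on $[t,t']$, restricted to this interval. It embeds in both $P_t$ and $P_{t'}$. Both quotients are torsion-free, because $w$ stays bounded if a nonzero multiple of $w$ does. Define branches of $Q$ and groups $Q_{t,t'}$ in the same way. By Lemma \ref{triple}, a family of admissible triples built on the $P_s$ and $Q_{s'}$ is continuous exactly when $\beta$ is continuous along pairs of branches.

We use twice the following consequence of the injectivity of divisible groups. A system of $\Z$-linear equations, with unknowns and constant terms in $\R$ or in $\T$, has a solution if every finite subsystem has one.

\smallskip
\emph{Step 1: we make $\beta_s$ constant along branches.} For $(p,q)\in P_{t,t'}\times Q_{t,t'}$, let $\Delta_{t,t'}(p,q)\in\R$ be the increment over $[t,t']$ of a continuous real lift of $\beta_s(p(s),q(s))$. It is bi-additive and vanishes for $p\in K$. We look for bi-additive maps $y_s:P_s/K\times Q_s\to\R$ such that
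\[y_{t'}(p(t'),q(t'))-y_t(p(t),q(t))=\Delta_{t,t'}(p,q)\]
in all these cases.

A finite subsystem involves finitely many times $t_0<\dots<t_m$, and it suffices to satisfy the equations for consecutive times. Put $y_{t_0}=0$. Then $y_{t_{i-1}}$ prescribes $y_{t_i}$ on a product of two subgroups. A real bi-additive map on such a product always extends, as one sees by tensoring with $\Q$. So the whole system has a solution.

This solution is continuous along branches. The triples $(P_s,Q_s,\beta_s-ry_s)$, for $r\in I$, define the required homotopy. At its end, $\beta^0_s=\beta_s-y_s$ is constant along branches.

\smallskip
\emph{Step 2: we extend $\beta^0$ off the diagonal.} We look for elements $\beta(p,q)\in\T$, one for each branch $p$ of $P$ and each branch $q$ of $Q$, satisfying the following equations:
\begin{itemize}
\item $\beta(p,q)=\beta^0_s(p(s),q(s))$ whenever both branches are defined at $s$;
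\item $\beta(p,q)+\beta(p',q)=\beta(p'',q)$ for all $q$, whenever $p(s)+p'(s)=p''(s)$ for some $s$, and symmetrically in the second variable.
\end{itemize}
A solution gives admissible triples $(P_s,Q_{s'},\beta)$ that are constant along branches, and hence the map $F$.

For a finite subsystem, choose times $t_0<\dots<t_m$ that include all the times involved and meet the domain of each branch involved. Define amalgamated sums of abelian groups by
\[\mathbf P_0=P_{t_0},\qquad \mathbf P_i=\mathbf P_{i-1}\oplus_{P'_i}P_{t_i},\quad\text{where }P'_i=P_{t_{i-1},t_i},\]
and define $\mathbf Q_i$ and $Q'_i$ likewise. The group $P_{t_i}$ embeds in $\mathbf P_i$, and $\mathbf P_i/P_{t_i}\simeq\mathbf P_{i-1}/P'_i$ is torsion-free by induction. Each branch involved has a well-defined class in $\mathbf P_m$ or $\mathbf Q_m$, because its domain is an interval. So it suffices to find a bi-additive map $\mathbf P_m\times\mathbf Q_m\to\T$ that extends all the $\beta^0_{t_i}$.

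Suppose that such a map has been constructed on $\mathbf P_{i-1}\times\mathbf Q_{i-1}$. It agrees with $\beta^0_{t_i}$ on $P'_i\times Q'_i$, by Step 1. The quotients $\mathbf P_{i-1}/P'_i$ and $Q_{t_i}/Q'_i$ are torsion-free, hence flat. Therefore $\mathbf P_{i-1}\otimes Q'_i$ and $P'_i\otimes Q_{t_i}$ embed in $\mathbf P_{i-1}\otimes Q_{t_i}$, and their intersection is $P'_i\otimes Q'_i$. As $\T$ is divisible, the maps given on these two subgroups have a common extension to $\mathbf P_{i-1}\otimes Q_{t_i}$. In the same way we get an extension to $P_{t_i}\otimes\mathbf Q_{i-1}$.

We now have four maps, which together form a bi-additive map on $(\mathbf P_{i-1}\oplus P_{t_i})\times(\mathbf Q_{i-1}\oplus Q_{t_i})$. By construction it descends to $\mathbf P_i\times\mathbf Q_i$. This completes the induction.
\end{proof}

\begin{cor}\label{tame}
Every loop in $\Ch(G)$ is freely homotopic to a finite concatenation of paths with generic endpoints, each contained in $\U$ or in $\U^*$.
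\end{cor}

\begin{proof}
Subdivide the loop into paths contained in open neighbourhoods as in Lemma \ref{local}. By Lemma \ref{generic}, we may insert short return trips at the subdivision points so that all endpoints lie in $\U\cap\U^*$.

On each piece, a path of rotations of $E$ makes $V(L_s)$ constant. Proposition \ref{square} then deforms the piece to the diagonal of $F$. During both deformations the endpoints stay in $\U\cap\U^*$. The diagonal is homotopic, with fixed endpoints, to $s\mapsto F(s,0)$ followed by $s'\mapsto F(1,s')$. By \eqref{dep}, the first of these paths lies in $\U$, the second in $\U^*$, and their common point in both. Finally, insert return trips to generic subgroups within $\U\cap\U^*$.
\end{proof}

\subsection{Paths in the subspace $\U$}

\begin{pro}\label{gp}
Let $a\geq2$, and let $(L_s)$ be a path in $\U$ with generic endpoints. Then $L_0\cap H=L_1\cap H$. The path is homotopic, with fixed endpoints, to $(\phi_tL_0)_{t\in[1,\infty]}$ followed by the reverse of $(\phi_tL_1)_{t\in[1,\infty]}$.
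\end{pro}

\begin{proof}
By compactness, there is $\rho>0$ such that no $\Lambda(L_s)$ has a nonzero vector of length less than $\rho$. For $d\in H/K$ of infinite order, consider the closed set
\[Z_d=\{(s,x)\in I\times E:(x,d)\in\ov{L_s}\}.\]
Its slices are $\rho$-separated, and it contains neither $(0,0)$ nor $(1,0)$.

Among the loops $y:I\to E$ based at $0$, those whose graph avoids $Z_d$ form an open set. This set is also dense. Indeed, the part of $Z_d$ within distance $\rho/3$ of the graph of a given $y$, measured in the slices, is the graph of a continuous function $z$ on a closed subset of $I$. Extend $z$ to $I$ with $z(0)$ and $z(1)$ nonzero. Since $a\geq2$, an arbitrarily small perturbation of $y$ with fixed endpoints makes $y-z$ nowhere zero. If it is smaller than $\rho/3$, the perturbed graph avoids $Z_d$.

Evaluation at $d$ is a split surjection $\Hom(H,E)\to E$. By Baire's theorem, there is thus a loop $(\xi_s)$ in $\Hom(H,E)$, based at $0$, such that the graph of $s\mapsto-\xi_s(d)$ avoids $Z_d$ for all $d$ of infinite order. Replace $L_s$ by the homotopic path $u_{\xi_s}L_s$. We then have $L_s\cap H\subset H_e$ for every $s$.

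Suppose that $s_n\to s$ and that $(x_n,h_n)\in L_{s_n}$ tends to $(0,h)$. Then $h\in H_e$, so $mh\in K$ for some $m\geq1$. Eventually $mx_n\in\Lambda(L_{s_n})$, and so $x_n=0$. It follows that $\phi_{t_n}L_{s_n}\to L_s\cap H$ whenever $t_n\to\infty$. Hence $(s,t)\mapsto\phi_tL_s$ extends continuously to $I\times[1,\infty]$. On the side $t=\infty$ it takes values in the totally disconnected space $\Ch(H_e)$, so it is constant there.
\end{proof}

\subsection{Loops in the subspace $\Ch(\R\times H)$}

\begin{pro}\label{stable}
Every loop in $\Ch(\R\times H)$ is null-homotopic in $\Ch(\R^2\times H)$.
\end{pro}

\begin{proof}
Call two loops $(L_s)$ and $(L'_s)$ \emph{equivalent} if $(0\times L_s)$ and $(0\times L'_s)$ are freely homotopic in $\Ch(\R\times\R\times H)$. The maps $L\mapsto0\times L$ and $L\mapsto\R\times L$ are homotopic through $t\Z\times L$. So equivalence is compatible with duality. We first prove the following.

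\smallskip
$(*)$ \emph{Let $\pi:\R\times H\to D$ be the projection onto a discrete quotient of $H$. Let $N\subset M\subset D$ be subgroups such that $M/N$ embeds in some $\T^k$. If $\pi(L_s)\subset M$ for all $s$, then $(L_s)$ is equivalent to $(L_s\cap\pi^{-1}N)$.}
\smallskip

Lemma \ref{chain} gives a path $(c_r)$ from $0\times M$ to $0\times N$ in $\Ch(\R\times D)$. The homotopy is
\[\{(y,g):g\in L_s,\ (y,\pi(g))\in c_r\}.\]
It is continuous, being the intersection of $c_r\times L_s$ with the open subgroup $\{(y,d,g):d=\pi(g)\}$.

The countable torsion-free group $H/H_e$ embeds in $\T$. By $(*)$, any loop is therefore equivalent to a loop in $\Ch(\R\times H_e)$. Dually, this one is equivalent to a loop in $\Ch(\R\times H_e/H_0)$. So we may assume that $H$ is periodic. By the proof of Theorem \ref{C}(2), we may also assume that the loop is a finite concatenation of edges.

Take $D=H/K$, a torsion group. The image in $\Ch(\R\times D)$ of an edge $e$ of the loop joins $\R\times M_e$ to $0\times N_e$, through subgroups lying between these two, and $M_e/N_e$ embeds in $\T$. Consecutive edges have the same $M_e$ or the same $N_e$. Put $M=\sum_eM_e$ and $N=\bigcap_eN_e$.

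A torsion group embeds in some $\T^k$ exactly when its finite subgroups need a bounded number of generators. This property passes to subgroups, quotients and extensions, so $M/N$ has it. By $(*)$, the loop is equivalent to $L'_s=L_s\cap\pi^{-1}N$. Put $\Lambda_s=\Lambda(L_s)$. As $N\subset\ov{L_s}$, we have $\ov{L'_s}=\Lambda_s\times N$.

The loop $(L'_s)$ is again a finite concatenation of edges, and so is its dual. Apply the same argument to the dual. It gives a closed subgroup $K'\subset K$ and an equivalent loop $L''_s=L'_s+K'$ such that
\[L''_s\cap(\R\times K)=\Lambda_s\times K'.\]
We still have $\ov{L''_s}=\Lambda_s\times N$. Thus $L''_s$ projects onto $\Lambda_s$ and contains $\Lambda_s\times0$, so $L''_s=\Lambda_s\times H_s$ for a closed subgroup $H_s$ of $H$. The group $H_s$ depends continuously on $s$, and is constant by Proposition \ref{known}(3). The loop now lies in the arc $\Ch(\R)\times\{H_0'\}$, where $H_0'$ is this constant group, and so it is null-homotopic.
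\end{proof}

\subsection{The fundamental group of $\Ch(\R^a\times H)$}

\begin{proof}[Proof of Theorem \ref{C}(1)]
By Corollary \ref{tame}, Proposition \ref{gp} and the dual of that proposition, any loop is freely homotopic to a finite concatenation of edges of generic subgroups, or to a constant loop. The endpoints of an edge are fixed by $\mathrm{GL}(E)$. Using a path in $\mathrm{GL}^+(E)$, we may therefore assume that $\Lambda(L)=\Z^a$ for each of these subgroups $L$.

The edge of $L$ is then the diagonal of the cube in Lemma \ref{cube}. Replace it by the path along the sides of the cube on which $t_1,\dots,t_a$ go from $\infty$ to $0$ in turn. The $j$-th side has the form $\R^{j-1}\times N_t\times0$, where $(N_t)$ is a path in $\Ch(\R e_j\times H)$ whose endpoints are of the form $0\times M$ and $\R e_j\times M'$.

Deform $\R^{j-1}$ to $0$ through the lattices $\tau\Z^{j-1}$, and then rotate $e_j$ to $e_1$. This moves the side into $Y=\Ch(\R e_1\times H)$, while its endpoints move in $\Ch(E)\times\{M\}$ and $\Ch(E)\times\{M'\}$.

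The loop has become a concatenation of paths in $Y$ and of paths in subspaces $\Ch(E)\times\{M\}$ with endpoints in the arc $\Ch(\R e_1)\times\{M\}$. Since $\Ch(E)$ is simply connected \cite{Kl}, the paths of the second kind can be deformed into these arcs, which lie in $Y$. The loop then lies in $Y$, and Proposition \ref{stable} shows that it is null-homotopic.
\end{proof}

\end{document}
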